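\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.74}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ga}{\alpha}
\newcommand{\ha}{\hat\alpha}
\newcommand{\gl}{\lambda}
\newcommand{\gd}{\delta}
\newcommand{\dd}{\mathrm d}
\newcommand{\hT}{\widehat T}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}[1]{\langle #1\rangle}

\begin{document}

\title[Local moves on contour integrals and the log-gamma polymer]
{Local moves on contour integrals and the multipoint distribution of the log-gamma polymer}
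\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the contour integral formulae of Nguyen and Zygouras for the joint Laplace transform of two partition functions of the log-gamma polymer. The proof checks that the integrals obey the same recursion as the polymer when one site is removed from the lattice. It does not use geometric RSK, Whittaker functions, their Plancherel theorem or the one-point formula. The same induction gives a contour integral for any number of space-like points.
\end{abstract}

\maketitle

\section{Introduction}

Few positive temperature models in the Kardar-Parisi-Zhang universality class admit exact formulae. A basic example is the log-gamma polymer of Sepp\"al\"ainen \cite{S12}. Fix real parameters with $\ga_i+\ha_j>0$ for all $i,j\geq1$, and let $(w_{ij})$ be independent weights with the inverse gamma laws
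\[
\Gamma(\ga_i+\ha_j)^{-1}\,w^{-\ga_i-\ha_j}\,e^{-1/w}\,\frac{\dd w}{w},\qquad w>0.
\]
The partition function $Z_{m,n}$ is the sum, over down-right paths from $(1,1)$ to $(m,n)$, of the product of the weights along the path. Equivalently, $Z_{1,1}=w_{11}$, $Z_{0,n}=Z_{m,0}=0$ and
\begin{equation}\label{eq:rec}
Z_{m,n}=w_{mn}\,(Z_{m-1,n}+Z_{m,n-1}),\qquad (m,n)\neq(1,1).
\end{equation}
Following the work of O'Connell \cite{O12} on a semi-discrete model, the Laplace transform of $Z_{m,n}$ was written as a contour integral in \cite{COSZ14}, \cite{OSZ14}. This led to the Tracy-Widom asymptotics of \cite{BCR13}. Nguyen and Zygouras \cite{NZ17} then found contour integrals for the joint Laplace transform at two points.

\vskip 2mm
To state their result we fix some notation. For vectors $x,y$, possibly of different lengths, put
\[
\Gamma(x\pm y):=\prod_{i,j}\Gamma(x_i\pm y_j),\qquad \sm x:=\sum_i x_i .
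\]
A scalar counts as a vector of length one. For a sequence $a$ we write $a_{[m]}=(a_1,\dots,a_m)$ and $a_{(m,m']}=(a_{m+1},\dots,a_{m'})$. The line $\ell_c=c+\iota\R$ is oriented upwards. For $x,\gl\in\C^m$ and $u>0$ let
\[
s_m(\gl):=\frac{1}{(2\pi\iota)^m\,m!}\prod_{i\neq j}\frac1{\Gamma(\gl_i-\gl_j)},
\qquad
q_u(x,\gl):=s_m(\gl)\,\Gamma(\gl-x)\,u^{\sm x-\sm\gl}.
\]
The function $s_m$ is the density of the Sklyanin measure.

\begin{theorem}[2-point contour integral, {\cite[Theorem 2.12]{NZ17}}]\label{thm:two}
Let $m_1<m_2$, $n_1>n_2$, $m_1\leq n_1$ and $u_1,u_2>0$. Let $0<\gd<\gamma/2$, and suppose that $|\ga_i|<\gd$ and $|\ha_j-\gamma|<\gd$ for all $i,j$. Then $\bbE\big[e^{-u_1Z_{m_1,n_1}-u_2Z_{m_2,n_2}}\big]$ equals the following absolutely convergent integral.
\begin{itemize}
\item If $m_2\geq n_2$,
\begin{align}\label{eq:A}
&\int_{\ell_\gd^{m_1}}\dd\gl\int_{\ell_{\gd+\gamma}^{n_2}}\dd\mu\;
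q_{u_1}(\ga_{[m_1]},\gl)\,q_{u_2}(\ha_{[n_2]},\mu)\notag\\
&\qquad\times
\frac{\Gamma(\gl+\ha_{(n_2,n_1]})}{\Gamma(\ga_{[m_1]}+\ha_{(n_2,n_1]})}\,
\frac{\Gamma(\ga_{(m_1,m_2]}+\mu)}{\Gamma(\ga_{(m_1,m_2]}+\ha_{[n_2]})}\,
\frac{\Gamma(\gl+\mu)}{\Gamma(\ga_{[m_1]}+\ha_{[n_2]})}.
\end{align}
\item If $m_2<n_2$, for any $\gd'>\gd$,
\begin{align}\label{eq:B}
&\int_{\ell_\gd^{m_1}}\dd\gl\int_{\ell_{\gd'}^{m_2}}\dd\mu\;
q_{u_1/u_2}(\ga_{[m_1]},\gl)\,
\frac{\Gamma(\gl+\ha_{(n_2,n_1]})}{\Gamma(\ga_{[m_1]}+\ha_{(n_2,n_1]})}\notag\\
&\qquad\times s_{m_2}(\mu)\,\Gamma(\mu-\ga_{(m_1,m_2]})\,\Gamma(\mu-\gl)\,
u_2^{\sm{\ga_{[m_2]}}-\sm\mu}\,
\frac{\Gamma(\mu+\ha_{[n_2]})}{\Gamma(\ga_{[m_2]}+\ha_{[n_2]})}.
\end{align}
\end{itemize}
\end{theorem}

The proof in \cite{NZ17} first extends the geometric RSK correspondence to polygonal arrays and identifies Whittaker functions in the push-forward measure. It then applies the Plancherel theorem for these functions, Stade's identity and the one-point formula, together with an $L^2$ estimate. Here we derive Theorem \ref{thm:two} directly from \eqref{eq:rec}. Our tools are Stirling's formula, the residue theorem and Lagrange interpolation, and we prove every integral identity in several variables that we use. The argument has two parts.
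\begin{itemize}
\item[1.] Given $w_{mn}$, the recursion \eqref{eq:rec} turns a Laplace transform at $(m,n)$ into a joint Laplace transform at its two neighbours. The family of \emph{all} multipoint transforms is therefore closed under removal of a site. We prove a formula for the whole family by induction on the number of sites, cf. Theorem \ref{thm:k}.
\item[2.] The contour integrals obey the same rule, cf. Proposition \ref{prop:moves}. The reason is the multivariate form of Barnes' first lemma. Its value has one gamma function in the denominator, and the Mellin transform of $w_{mn}$ cancels it.
\end{itemize}

\vskip 2mm
Several ingredients have a history. The kernel $q_u$ is that of the dual Baxter operator of Gerasimov-Lebedev-Oblezin \cite{GLO08}. Borodin-Corwin-Remenik \cite{BCR15} identified it as a limit of Noumi's operator. Obtaining observables by applying operators in the parameters is the method of Macdonald processes \cite{BC14}, and it is used for Laplace transforms in \cite{BBC20}. That method rests on eigenrelations for Macdonald or Whittaker functions, which we do not need. The multivariate Barnes lemma is due to Gustafson \cite{G94}. Its degenerate form \eqref{eq:semi} appears as a composition law in Derkachov-Manashov \cite{DM17}, and integrals of this type are combined with dual Baxter operators in \cite{BDK26}. We evaluate it by a recurrence in a parameter, in the manner of Aomoto \cite{A87}. Our third local move belongs to the family of transformations between different dimensions studied by Kajihara \cite{Ka04} and Rains \cite{R10}. Finally, the closest precedent for our strategy is the work of Bufetov-Korotkikh \cite{BK21} and Korotkikh \cite{Ko22}, who prove moment formulae for vertex models by matching local relations. Moments do not determine the law of the log-gamma polymer. To our knowledge, what is new here is a local relation for the Laplace transforms themselves, and the proof that results from it.

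\vskip 2mm
Section \ref{sec:moves} introduces the integrals and establishes their local moves. Section \ref{sec:multi} contains the induction, the proof of Theorem \ref{thm:two} and the one convergence estimate that is needed.

\section{Local moves on contour integrals}\label{sec:moves}

\subsection{Row and column operators}
We consider functions of two complex sequences $(a,b)$ with $\Re(a_i+b_j)>0$ for all $i,j$. Only finitely many entries ever matter. The \emph{row operator} at $(m,n)$ replaces $a_{[m]}$ by integration variables, and the \emph{column operator} replaces $b_{[n]}$:
\begin{align*}
(T^{m,n}_uf)(a,b)&:=\int_{\ell_c^m}q_u(a_{[m]},\gl)\,
\frac{\Gamma(\gl+b_{[n]})}{\Gamma(a_{[m]}+b_{[n]})}\,
f\big((\gl,a_{m+1},\dots),b\big)\,\dd\gl,\\
(\hT^{m,n}_uf)(a,b)&:=\int_{\ell_c^n}q_u(b_{[n]},\mu)\,
\frac{\Gamma(a_{[m]}+\mu)}{\Gamma(a_{[m]}+b_{[n]})}\,
f\big(a,(\mu,b_{n+1},\dots)\big)\,\dd\mu .
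\end{align*}
In each case $\ell_c$ lies to the right of the entries being replaced, so the condition $\Re(a_i+b_j)>0$ is preserved. We let $T^{0,n}_u$ be the identity. A product of operators is read as one multiple integral of the product of their kernels.

If $m\leq m'$ and $n\geq n'$, then $T^{m,n}_u$ and $\hT^{m',n'}_v$ commute. Indeed, in either order the product of the two kernels is
\begin{equation}\label{eq:comm}
q_u(a_{[m]},\gl)\,q_v(b_{[n']},\mu)\,
\frac{\Gamma(\gl+b_{(n',n]})}{\Gamma(a_{[m]}+b_{(n',n]})}\,
\frac{\Gamma(a_{(m,m']}+\mu)}{\Gamma(a_{(m,m']}+b_{[n']})}\,
\frac{\Gamma(\gl+\mu)}{\Gamma(a_{[m]}+b_{[n']})}.
\end{equation}

\begin{definition}\label{def:chain}
A \emph{chain} is a list $(m_r,n_r,u_r)_{r=1,\dots,k}$ with $u_r>0$ and integers
\[
1\leq m_1\leq\dots\leq m_k,\qquad n_1\geq\dots\geq n_k\geq1 .
\]
Points may be repeated. A \emph{cut} is an index $p\in\{0,\dots,k\}$ such that $m_r\leq n_r+1$ for $r\leq p$ and $n_r\leq m_r+1$ for $r>p$. With $T_r=T^{m_r,n_r}_{u_r}$, $\hT_r=\hT^{m_r,n_r}_{u_r}$ and $\one$ the constant function, we set
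\[
I_p:=T_1\cdots T_p\;\hT_k\,\hT_{k-1}\cdots\hT_{p+1}\,\one .
\]
\end{definition}

Since $n_r-m_r$ is nonincreasing, the cuts form an interval. It contains the \emph{standard cut} $p=\#\{r\colon m_r\leq n_r\}$. Let $\gl^r$ denote the vector of integration variables of the operator with index $r$.

\begin{lemma}\label{lem:decay}
For every chain and cut, the integrand of $I_p$ is bounded by $C\exp\big(-\varepsilon\sum_{r,i}|\Im\gl^r_i|\big)$, with $\varepsilon>0$. The bound is locally uniform in the parameters and in the real parts of the variables, and it persists if arguments of gamma functions are shifted by constants. In both statements we assume that the gamma functions left in the numerator after cancellations stay away from their poles.
\end{lemma}

The proof, which uses only Stirling's formula, is in Section \ref{sec:decay}. The lemma shows that $I_p$ is holomorphic in $(a,b)$ and does not depend on the choice of lines. It also allows us to integrate in any order.

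\subsection{Auxiliary results}
We use Stirling's formula in two forms. First, for bounded $\Re z$,
\begin{equation}\label{eq:stir}
|\Gamma(z)|^{\pm1}\leq C(1+|\Im z|)^C\,e^{\mp\frac\pi2|\Im z|},
\end{equation}
where for the upper sign $z$ must stay away from the poles. Second,
\begin{equation}\label{eq:theta}
\theta_L(z):=\frac{\Gamma(L+z)}{\Gamma(L)\,L^z}\longrightarrow1\qquad\text{as }L\to+\infty .
\end{equation}
Since $|\theta_L(z)|\leq\theta_L(\Re z)$, these functions are bounded on any vertical strip, uniformly for large $L$.

Put $\Delta_i(\gl):=\prod_{j\neq i}(\gl_i-\gl_j)$. Because $1/(\Gamma(z)\Gamma(-z))=-z\sin(\pi z)/\pi$, the function $s_m/\Delta_i$ is entire, and it is multiplied by $(-1)^{m-1}$ when $\gl_i$ is shifted by one. Let $e_i$ be the $i$-th unit vector. Cauchy's theorem gives
\begin{equation}\label{eq:shift}
\int_{\ell_c^m}\frac{s_m(\gl)}{\Delta_i(\gl)}\,h(\gl)\,\dd\gl
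=(-1)^{m-1}\int_{\ell_c^m}\frac{s_m(\gl)}{\Delta_i(\gl)}\,h(\gl-e_i)\,\dd\gl,
\end{equation}
provided that the integrand on the left is holomorphic and decays exponentially for $c-1\leq\Re\gl_i\leq c$.

The next lemma says that $q_t$ tends to the identity as $t\downarrow0$.

\begin{lemma}\label{lem:small}
Let $a_1,\dots,a_m$ be distinct, with $c_0<\Re a_j<\min(c,c_0+1)$. For small $t>0$ let $f_t$ be symmetric and holomorphic on the region $c_0\leq\Re\gl_i\leq c$, $i=1,\dots,m$. Suppose that
\[
H_t(\gl):=s_m(\gl)\,f_t(\gl)\prod_{i,j}\Gamma(\gl_i+1-a_j)
\]
decays exponentially there, uniformly in $t$. Then $\int_{\ell_c^m}q_t(a,\gl)f_t(\gl)\,\dd\gl-f_t(a)\to0$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
The integrand is $t^{\sm a-\sm\gl}H_t(\gl)/\prod_{i,j}(\gl_i-a_j)$. Move the lines to $\ell_{c_0}$ one at a time. In each resulting term, every variable is either integrated over $\ell_{c_0}$ or fixed at a simple pole $a_j$. A term that uses some pole twice vanishes, since $s_m$ does. A term that leaves a nonempty set $J$ of poles unused is $O\big(t^{\sum_{j\in J}(\Re a_j-c_0)}\big)$, and so tends to zero. Each of the remaining $m!$ terms equals $f_t(a)/m!$, because the factor $\prod_{i\neq j}\Gamma(a_i-a_j)$ in the residue cancels against $s_m(a)$.
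\end{proof}

\begin{lemma}[Gustafson \cite{G94}]\label{lem:gus}
Let $\Re y_j<c<\Re x_j$ for all $j$. If $x,y\in\C^{N+1}$, then
\begin{equation}\label{eq:gus}
\int_{\ell_c^N}s_N(\gl)\,\Gamma(\gl-y)\,\Gamma(x-\gl)\,\dd\gl=\frac{\Gamma(x-y)}{\Gamma(\sm x-\sm y)} .
\end{equation}
If $x,y\in\C^N$ and $u,v>0$, then
\begin{equation}\label{eq:semi}
\int_{\ell_c^N}q_u(y,\gl)\,q_v(\gl,x)\,\dd\gl=q_{u+v}(y,x).
\end{equation}
\end{lemma}

\begin{proof}
The case $N=0$ is trivial. By \eqref{eq:stir}, $s_N$ is at most a polynomial times $e^{\pi(N-1)\sum|\Im\gl_i|}$. Every integrand below has at least $2N$ gamma factors per variable, and so decays exponentially.

Index the entries of $x,y$ in \eqref{eq:gus} by $0,\dots,N$. Call the integrand $W$ and the integral $G(y_0)$. Put $P(z)=\prod_j(z-y_j)$, $R(z)=\prod_j(z-x_j)$ and $S=\sm x-\sm y$. The polynomial $P-R$ has degree $N$ and leading coefficient $S$, so Lagrange interpolation at $\gl_1,\dots,\gl_N$ gives
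\[
(P-R)(y_0)=S\prod_{i}(y_0-\gl_i)+\sum_{i}\frac{P(\gl_i)-R(\gl_i)}{\Delta_i(\gl)}\prod_{j\neq i}(y_0-\gl_j).
\]
Multiply by $W$ and integrate. The function $P(\gl_i)\Gamma(\gl-y)\Gamma(x-\gl)$ has no poles in $c-1\leq\Re\gl_i\leq c$, and the shift $\gl_i\mapsto\gl_i-1$ turns it into $(-1)^{N+1}R(\gl_i)\Gamma(\gl-y)\Gamma(x-\gl)$. Hence, by \eqref{eq:shift}, each term of the sum over $i$ integrates to zero. What remains is
\[
G(y_0)\prod_j(x_j-y_0)=S\,G(y_0-1).
\]
The right side of \eqref{eq:gus} obeys the same recurrence. It is thus enough to show that the ratio of the two sides tends to one as $y_0=-L\to-\infty$. By analyticity we may take $y_0$ real and $y'=(y_1,\dots,y_N)$ as in Lemma \ref{lem:small}. That lemma and \eqref{eq:theta} give
\[
\frac{G(-L)}{\Gamma(L)^NL^{\sm{y'}}}
=\int_{\ell_c^N}q_{1/L}(y',\gl)\,\Gamma(x-\gl)\prod_i\theta_L(\gl_i)\,\dd\gl\longrightarrow\Gamma(x-y').
\]
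By \eqref{eq:theta}, the right side of \eqref{eq:gus} has the same asymptotics. This proves \eqref{eq:gus}.

For \eqref{eq:semi}, append $x_0=uL$ and $y_0=-vL$ to the given vectors, apply \eqref{eq:gus} and divide by $(\Gamma(uL)\Gamma(vL))^N$. As $L\to\infty$, \eqref{eq:theta} and dominated convergence yield
\[
\int_{\ell_c^N}s_N(\gl)\,\Gamma(\gl-y)\,\Gamma(x-\gl)\,(v/u)^{\sm\gl}\,\dd\gl
=\Gamma(x-y)\,u^{-\sm y}\,v^{\sm x}\,(u+v)^{\sm y-\sm x}.
\]
Multiplying by $s_N(x)u^{\sm y}v^{-\sm x}$ gives \eqref{eq:semi}.
\end{proof}

\subsection{The local moves}
The first two moves below are identities between kernels: they hold pointwise in the last vector of variables, once the intermediate vector has been integrated out.

\begin{proposition}\label{prop:moves}
Let $m,n\geq1$ and $u,v>0$.
\begin{itemize}
\item[{\bf 1.}] \emph{(Merging.)} $T^{m,n}_uT^{m,n}_v=T^{m,n}_{u+v}$, and likewise for $\hT$.
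\item[{\bf 2.}] \emph{(Removing a site.)} If $a_m+b_n>0$ and $w$ is inverse gamma with parameter $a_m+b_n$, then
\[
T^{m,n}_u=\bbE\big[\,T^{m-1,n}_{uw}\;T^{m,n-1}_{uw}\,\big].
\]
\item[{\bf 3.}] \emph{(Crossing the diagonal.)} If $|m-n|\leq1$, then $T^{m,n}_u\one=\hT^{m,n}_u\one$.
\end{itemize}
\end{proposition}

\begin{proof}
We abbreviate $a=a_{[m]}$ and $b=b_{[n]}$. Part {\bf 1.} is \eqref{eq:semi}, since the factor $\Gamma(\gl+b)$ in the intermediate variable $\gl$ cancels.

\vskip 1mm
For part {\bf 2.}, write $a=(a',a_m)$ and $b=(b',b_n)$. The kernel of $T^{m-1,n}_{uw}T^{m,n-1}_{uw}$ at $\mu\in\C^m$ is
\[
\frac{s_m(\mu)\,(uw)^{\sm a-\sm\mu}\,\Gamma(\mu-a_m)\,\Gamma(\mu+b')}{\Gamma(a'+b)\,\Gamma(a_m+b')}
\int_{\ell_c^{m-1}}s_{m-1}(\gl)\,\Gamma(\gl-a')\,\Gamma(\gl+b_n)\,\Gamma(\mu-\gl)\,\dd\gl .
\]
By \eqref{eq:gus} with $x=\mu$ and $y=(a',-b_n)$, the integral equals
\[
\frac{\Gamma(\mu-a')\,\Gamma(\mu+b_n)}{\Gamma(a_m+b_n+\sm\mu-\sm a)},
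\qquad\text{while}\qquad
\bbE\big[w^{\sm a-\sm\mu}\big]=\frac{\Gamma(a_m+b_n+\sm\mu-\sm a)}{\Gamma(a_m+b_n)} .
\]
The expected kernel is therefore $q_u(a,\mu)\Gamma(\mu+b)/\Gamma(a+b)$, which is the kernel of $T^{m,n}_u$.

\vskip 1mm
For part {\bf 3.} we interpolate between the two sides. By analyticity we may assume that each of $a$ and $b$ is as in Lemma \ref{lem:small}. Let
\[
g(t,t'):=\int_{\ell_c^m}\int_{\ell_{c'}^n}W\,\dd\mu\,\dd\gl,\qquad
W:=q_t(a,\gl)\,q_{t'}(b,\mu)\,\Gamma(\gl+\mu).
\]
We take $c,c'$ so large that $\Re(\gl_i+\mu_j)$ stays positive when either line is moved below. By \eqref{eq:comm}, $g=\Gamma(a+b)\,T^{m,n}_t\hT^{m,n}_{t'}\one$. As $|m-n|\leq1$, Lemma \ref{lem:decay} applies and justifies the following steps.

Summing the residues of $\prod_j(z-a_j)/\prod_i(z-\gl_i)$ gives
\[
-t\,\partial_tW=(\sm\gl-\sm a)\,W=W\sum_i\frac{\prod_j(\gl_i-a_j)}{\Delta_i(\gl)} .
\]
In the $i$-th term the numerator removes the poles at $\gl_i=a_j$, so we can apply \eqref{eq:shift}. We do the same for $t'$, and obtain
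\[
\partial_tg=\iint W\sum_i\frac{(-1)^m}{\Delta_i(\gl)\prod_j(\gl_i+\mu_j-1)},
\qquad
\partial_{t'}g=\iint W\sum_j\frac{(-1)^n}{\Delta_j(\mu)\prod_i(\gl_i+\mu_j-1)} .
\]
The first sum minus the second is the sum of all residues of
\[
z\longmapsto\frac1{\prod_i(\gl_i-z)\prod_j(z+\mu_j-1)},
\]
which is zero because $m+n\geq2$. Thus $g(t,u-t)$ is constant for $0<t<u$. Lemma \ref{lem:small}, with $f_t(\gl)=\int q_{u-t}(b,\mu)\Gamma(\gl+\mu)\,\dd\mu$, shows that its limit as $t\downarrow0$ is $\Gamma(a+b)\,\hT^{m,n}_u\one$. By symmetry, its limit as $t\uparrow u$ is $\Gamma(a+b)\,T^{m,n}_u\one$.
\end{proof}

\section{Multipoint distribution of the log-gamma polymer}\label{sec:multi}

\subsection{The contour integral formulae}
The local moves now give the joint law along any chain.

\begin{theorem}[$k$-point contour integral]\label{thm:k}
Let $\ga_i+\ha_j>0$ for all $i,j$. For every chain $(m_r,n_r,u_r)_{r=1,\dots,k}$ and every cut $p$,
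\begin{equation}\label{eq:k}
\bbE\Big[e^{-u_1Z_{m_1,n_1}-\dots-u_kZ_{m_k,n_k}}\Big]=I_p(\ga,\ha).
\end{equation}
\end{theorem}

\begin{proof}
We use induction on the number of sites in $Y=\bigcup_r\{1,\dots,m_r\}\times\{1,\dots,n_r\}$.

\vskip 1mm
{\bf Step 1. (Reductions)} The integral $I_p$ does not depend on the cut. Indeed, if $p-1$ and $p$ are both cuts, then $|m_p-n_p|\leq1$. By \eqref{eq:comm} we can move $T_p$ to the right until it acts on $\one$, and move {\bf 3.} then replaces it by $\hT_p$. Hence $I_p=I_{p-1}$.

With the standard cut, copies of one point give adjacent operators of the same type. By move {\bf 1.} we may merge them, so we assume that the points are distinct. Choose the point $(m,n,u)=(m_r,n_r,u_r)$ with $m+n$ maximal. Then
\begin{equation}\label{eq:corner}
m_{r'}<m\quad\text{for }r'<r,\qquad\qquad n_{r'}<n\quad\text{for }r'>r .
\end{equation}
Both sides of \eqref{eq:k} are unchanged if we exchange rows with columns and $\ga$ with $\ha$, and reverse the chain. For the right side this follows from \eqref{eq:comm}. So we may assume that $m\leq n$. We take $p$ to be the standard cut, so that $r\leq p$.

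\vskip 1mm
{\bf Step 2. (A single site)} If $(m,n)=(1,1)$, the chain has no other point. With $z=\gl-\ga_1$, the right side of \eqref{eq:k} is
\[
\frac1{2\pi\iota}\int\Gamma(z)\,u^{-z}\,\frac{\Gamma(\ga_1+\ha_1+z)}{\Gamma(\ga_1+\ha_1)}\,\dd z
=\bbE\Big[\frac1{2\pi\iota}\int\Gamma(z)\,(uw_{11})^{-z}\,\dd z\Big]
=\bbE\big[e^{-uw_{11}}\big],
\]
by Mellin inversion along a line $\Re z>0$.

\vskip 1mm
{\bf Step 3. (Removing a site)} Otherwise $n\geq2$. For $w>0$, replace the entry $(m,n,u)$ by the two entries
\[
(m-1,\,n,\,uw),\qquad(m,\,n-1,\,uw),
\]
omitting the first if $m=1$. By \eqref{eq:corner} the new list is a chain, and its set of sites is contained in $Y\setminus\{(m,n)\}$. Since $m\leq(n-1)+1$, it has a cut that assigns row operators to the new entries and keeps the types of all the others. Call the corresponding integral $J(w)$.

The partition functions of the new chain are independent of $w_{mn}$. Condition on $w_{mn}$, and use \eqref{eq:rec} and the induction hypothesis. This shows that the left side of \eqref{eq:k} equals $\bbE[J(w_{mn})]$.

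Now consider the right side. By \eqref{eq:corner}, the operators $T_1,\dots,T_{r-1}$ change neither $a_m$ nor $b$. So $T_r$ is evaluated at parameters with $a_m+b_n=\ga_m+\ha_n$, and move {\bf 2.} applies with $w=w_{mn}$. It gives $I_p=\bbE[J(w_{mn})]$. Fubini's theorem is justified by Lemma \ref{lem:decay}, because the modulus of the integrand of $J(w)$ is $w^{-\kappa}$ times that of $J(1)$, for a constant $\kappa>0$, and $\bbE[w_{mn}^{-\kappa}]<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The hypotheses give $\ga_i+\ha_j>\gamma-2\gd>0$, $\ga_i<\gd$ and $\ha_j<\gd+\gamma$, so the stated lines are allowed. We apply Theorem \ref{thm:k} with $k=2$. If $m_2\geq n_2$, then $p=1$ is a cut, and $I_1=T_1\hT_2\one$ is \eqref{eq:A} by \eqref{eq:comm}. If $m_2<n_2$, then $p=2$ is a cut, and the integrand of $I_2=T_1T_2\one$ is
\[
q_{u_1}(\ga_{[m_1]},\gl)\,\frac{\Gamma(\gl+\ha_{[n_1]})}{\Gamma(\ga_{[m_1]}+\ha_{[n_1]})}\;
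q_{u_2}\big((\gl,\ga_{(m_1,m_2]}),\mu\big)\,
\frac{\Gamma(\mu+\ha_{[n_2]})}{\Gamma(\gl+\ha_{[n_2]})\,\Gamma(\ga_{(m_1,m_2]}+\ha_{[n_2]})}.
\]
Cancelling $\Gamma(\gl+\ha_{[n_2]})$ and collecting the powers of $u_2$ gives \eqref{eq:B}. Absolute convergence is Lemma \ref{lem:decay}.
\end{proof}

\begin{remark}
For $k=1$, Theorem \ref{thm:k} is the one-point formula of \cite{COSZ14}, \cite{OSZ14}. For $k\geq3$ it carries out the extension outlined in \cite[Remark 2.14]{NZ17}, where the integrability conditions were left unchecked. We make no claim about the convergence to the Airy process conjectured in that paper.
\end{remark}

\subsection{Decay of the integrand}\label{sec:decay}
It remains to prove the estimate that was used above.

\begin{proof}[Proof of Lemma \ref{lem:decay}]
The moduli of the powers of $u_r$ depend only on real parts. By \eqref{eq:stir}, the integrand is at most a polynomial times $e^{-\pi\cE/2}$, where $\cE$ is the sum of $|\Im z|$ over the factors $\Gamma(z)$ in the numerator, minus the same sum for the denominator. Cancellations do not change $\cE$, and bounded shifts of the arguments change it by a bounded amount. It therefore suffices to show, for real $(a,b)$, that
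\begin{equation}\label{eq:goal}
\cE\geq\frac1k\sum_{r,i}|\Im\gl^r_i| .
\end{equation}

Give a variable $\gl^r_i$ the \emph{height} $\Im\gl^r_i$ if $r\leq p$, and $-\Im\gl^r_i$ if $r>p$. The parameters have height zero. Each term of $\cE$ is then, up to sign, the distance between two heights. Say that a height $x$ \emph{passes} the level $t\in\R\setminus\{0\}$ if $x/t>1$. The distance between two heights is the Lebesgue measure of the set of levels passed by exactly one of them. Hence $\cE=\int e(t)\,\dd t$, where $e(t)$ is the signed number of terms in which exactly one height passes $t$.

Fix $t$ and consider the kernel of one row operator at $(m,n)$. Let $A$, $A'$ and $B$ count the entries passing $t$ among the current $a_{[m]}$, the new variables $\gl$ and the current $b_{[n]}$, respectively. The factors $s_m(\gl)$, $\Gamma(\gl-a_{[m]})$ and $\Gamma(\gl+b_{[n]})/\Gamma(a_{[m]}+b_{[n]})$ contribute to $e(t)$ the amount
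\begin{align*}
&-2A'(m-A')+\big[A'(m-A)+A(m-A')\big]+(A'-A)(n-2B)\\
&\qquad\qquad=(A'-A)^2+(A'-B)^2-(A-B)^2+(n-m)(A'-A).
\end{align*}
A column operator contributes the same expression with rows and columns exchanged.

Let $N_r$ count the entries of $\gl^r$ that pass $t$, and set $N_0=N_{k+1}=0$. The triple $(A,A',B)$ is $(N_{r-1},N_r,0)$ for $r\leq p$ and $(N_{r+1},N_r,N_p)$ for $r>p$. Write $D_r$ for the corresponding difference $A'-A$, and $h_r=n_r-m_r$. The two middle terms telescope, so
\[
e(t)=\sum_rD_r^2+(N_p-N_{p+1})^2+\sum_{r\leq p}h_rD_r-\sum_{r>p}h_rD_r .
\]
Since $h_r$ is nonincreasing and $p$ is a cut, there is an $h\in\{-1,0,1\}$ with $h_r\geq h$ for $r\leq p$ and $h_r\leq h$ for $r>p$. As all $N_r\geq0$, summation by parts shows that the last two sums together are at least $h(N_p-N_{p+1})$. Finally, $x^2+hx\geq0$ for every integer $x$. Therefore
\[
e(t)\geq\sum_rD_r^2\geq\sum_r|D_r|\geq\max_rN_r\geq\frac1k\sum_rN_r ,
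\]
and integrating over $t$ gives \eqref{eq:goal}.
\end{proof}

\end{document}
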